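# A short proof of the consistency of maximum-likelihood and variational estimators in the Stochastic Block Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The *stochastic block model* (SBM) describes directed or undirected graphs whose vertices fall into hidden classes. Celisse, Daudin and Pierre proved that its maximum-likelihood and variational estimators are consistent for the edge probabilities and, under an extra assumption on a convergence rate, for the class proportions. We give an elementary proof of this theorem. One upper bound on the log-likelihood, derived from Markov's inequality and a counting argument, covers both estimators and both parameters. It needs no rate assumption, allows edge probabilities equal to 0 or 1, and yields almost sure rates of convergence.

## 1. Introduction

A large social or biological network is often summarized by grouping the vertices that connect in similar ways. The SBM of Holland, Laskey and Leinhardt (1983) is the standard model for this task. Each vertex draws a hidden label from a distribution $\alpha$, and edges then appear independently, with probabilities given by a matrix $\pi$ indexed by the labels. The likelihood is a sum over all label vectors, so the *maximum-likelihood estimator* (MLE) is hard both to compute and to study. In practice it is replaced by the *variational estimator* (VE) of Daudin, Picard and Robin (2008).

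The consistency of these estimators is the main theorem of Celisse, Daudin and Pierre (2012), hereafter CDP. It consists of their Corollaries 3.7 and 4.3 for $\pi$, and their Theorems 3.9 and 4.4 for $\alpha$. For $\pi$, they show that the normalized log-likelihood converges uniformly, using Talagrand's inequality and a separate treatment of entries equal to 0 or 1. For $\alpha$, they analyze the posterior distribution of the labels at the estimated parameter. This second step assumes that $\pi$ is estimated with error $o_{\mathbb P}(\sqrt{\log n}/n)$ on a graph with $n$ vertices.

Bickel, Choi, Chang and Zhang (2013) removed the rate assumption for undirected graphs with edge probabilities in $(0,1)$, by showing that the observed and complete likelihood ratios are asymptotically equivalent. Brault, Keribin and Mariadassou (2020) supplied a missing symmetry factor and treated latent block models, and Mariadassou and Tabouy (2020) treated sampled graphs. This route also gives asymptotic normality. It relies on Bernstein-type inequalities and on separate arguments for label vectors far from, close to, and equivalent to the true one. The recent consistency theorem of Queric et al. (2026), for a related estimator, is still deduced from results of CDP.

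The present paper proves the theorem of CDP directly, from three observations.

1. The likelihood of either estimator is at least the complete likelihood of the true parameter and true labels.
2. The expected *square root* of the ratio of these two likelihoods, at a fixed parameter, is bounded by a sum that factorizes over the vertices. The result controls $\pi$ and $\alpha$ together.
3. The complete likelihood depends on the data only through a few counts, so maximizing over the parameter costs only a power of $n$.

No limiting contrast, uniform law of large numbers or Taylor expansion is needed. The only concentration inequality is the binomial tail bound for the class sizes.

The tools are classical. Applying Markov's inequality to the square root of a likelihood ratio is standard in density estimation (Barron and Cover, 1991; Wong and Shen, 1995). It has been used for label recovery in SBM by Zhang and Zhou (2016) and van Waaij and Kleijn (2020). The third observation is the *method of types* (Csiszár and Shields, 2004), which Cerqueira, Leonardi and Matias (2026) apply to the SBM likelihood to select the number of classes. Lemma 3.2 below is a version, with unknown $\pi$, of a counting bound in Appendix B of CDP; see also Mariadassou and Matias (2015). To our knowledge, the combination of these tools into one bound for $(\alpha,\pi)$ is new.

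Section 2 gives the model and the assumptions. Section 3 proves the bound and the consistency of the MLE. It also recovers Theorem 3.1 of CDP on the posterior distribution of the labels. Section 4 treats the VE, and Section 5 concludes.

## 2. Model definition and assumptions

### 2.1. The model

The number $Q\ge2$ of classes is known and fixed, and $[Q]=\{1,\dots,Q\}$. Set $\mathcal I=\{(i,j):1\le i\ne j\le n\}$ for directed graphs and $\mathcal I=\{(i,j):1\le i<j\le n\}$ for undirected ones.

Let $\Theta$ be the compact set of all $\theta=(\alpha,\pi)$, where $\alpha$ is a probability vector on $[Q]$ and $\pi\in[0,1]^{Q\times Q}$. In the undirected case $\pi$ is required to be symmetric. For a label vector $z\in[Q]^n$ and a graph $x\in\{0,1\}^{\mathcal I}$, define, with $0^0=1$,

$$
f_\pi(x\mid z)=\prod_{(i,j)\in\mathcal I}\pi_{z_i,z_j}^{x_{i,j}}(1-\pi_{z_i,z_j})^{1-x_{i,j}},
\qquad
p_\theta(x,z)=f_\pi(x\mid z)\prod_{i=1}^n\alpha_{z_i}.
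$$

Under $\mathbb P$, the pair $(X,Z)$ has distribution $p_{\theta^*}$, where $\theta^*=(\alpha^*,\pi^*)$ is the true parameter. For almost sure statements, $(X,Z)$ is the restriction of one infinite labelled graph to its first $n$ vertices. Only $X$ is observed, and the log-likelihood is

$$
\mathcal L(X;\theta)=\log\sum_{z}p_\theta(X,z).
$$

### 2.2. Assumptions

Two assumptions are in force throughout. They concern the true parameter only.

**Assumption 1.** *Distinct classes have distinct connectivities:*

$$
\delta:=\min_{q\ne q'}\ \max_{l}\ \max\big\{|\pi^*_{q,l}-\pi^*_{q',l}|,\ |\pi^*_{l,q}-\pi^*_{l,q'}|\big\}>0 .
$$

**Assumption 2.** *Every $\alpha^*_q$ is positive.*

The first is (A1) of CDP, and the second follows from their (A3). Their condition (A2), which keeps the entries of $\pi$ in $\{0,1\}\cup[\zeta,1-\zeta]$, is not needed.

Fix any $\gamma$ with $0<\gamma\le\min_q\alpha^*_q/2$. Let $\mathcal B$ be the set of *balanced* label vectors, those in which every label occurs at least $\gamma n$ times. This is condition (A4) of CDP. A binomial variable $N$ with parameters $(n,a)$ satisfies $\mathbb P[N\le na-nt]\le e^{-2nt^2}$ for $t>0$ (Hoeffding, 1963). Hence

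$$
\mathbb P[Z\notin\mathcal B]\le Qe^{-2\gamma^2n}. \tag{1}
$$

Set $\kappa=\gamma^2\delta^2/(64Q^2)$. From now on, $n$ is large enough that

$$
n\ge 2Q/\gamma\qquad\text{and}\qquad 2Qne^{-\kappa n}\le1. \tag{2}
$$

### 2.3. Label switching

For a map $\sigma:[Q]\to[Q]$, write $\alpha^\sigma_q=\alpha_{\sigma(q)}$, $\pi^\sigma_{q,l}=\pi_{\sigma(q),\sigma(l)}$ and $(\sigma z)_i=\sigma(z_i)$. The norm $\|\cdot\|$ is the largest absolute value of an entry, and $d(z,z')$ is the number of indices $i$ with $z_i\ne z'_i$.

Permuting the classes leaves the likelihood unchanged, so consistency is understood up to a permutation, as in CDP. We measure the error by

$$
\Delta_n(\theta)=\min_{\sigma}\Big\{n^2\|\pi^\sigma-\pi^*\|^2+n\|\alpha^\sigma-\alpha^*\|^2\Big\},
$$

where $\sigma$ ranges over the permutations of $[Q]$.

## 3. Maximum-likelihood estimation

### 3.1. Affinity between two labelled graphs

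The *affinity* of two probability vectors $u$ and $v$ is $\sum_k\sqrt{u_kv_k}$. It will be applied both to edges and to class proportions.

**Lemma 3.1.** *Any probability vectors $u,v$ on a finite set satisfy $\sum_k\sqrt{u_kv_k}\le e^{-\|u-v\|^2/2}$.*

*Proof.* Choose a coordinate at which $|u_k-v_k|$ is largest, and set $a=u_k$, $b=v_k$. By the Cauchy–Schwarz inequality on the other coordinates, the affinity is at most $\rho=\sqrt{ab}+\sqrt{(1-a)(1-b)}$. Bounding the cross term of $\rho^2$ by $2\sqrt{st}\le s+t$ gives

$$
\rho^2\le ab+(1-a)(1-b)+a(1-a)+b(1-b)=1-(a-b)^2\le e^{-(a-b)^2}.\qquad\square
$$

The next lemma says that an error in $\pi$ is paid for on a number of pairs of order $n^2$, and each wrong label on a number of pairs of order $n$. It is the only step that uses Assumption 1.

**Lemma 3.2.** *For every $z^*\in\mathcal B$, $z\in[Q]^n$ and $(\alpha,\pi)\in\Theta$, there is a permutation $\sigma$ such that*

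$$
\sum_x\sqrt{f_\pi(x\mid z)\,f_{\pi^*}(x\mid z^*)}\ \le\ \exp\Big(-\kappa n^2\|\pi^\sigma-\pi^*\|^2-\kappa n\,d(z,\sigma z^*)\Big).
$$

*Proof.* Set $S=\sum_{i\ne j}(\pi_{z_i,z_j}-\pi^*_{z^*_i,z^*_j})^2$. The left-hand side is a product over $\mathcal I$ of affinities between Bernoulli distributions. By Lemma 3.1 it is at most $e^{-S/2}$ in the directed case and $e^{-S/4}$ in the undirected case. It therefore suffices to find a permutation $\sigma$ with

$$
S\ge4\kappa\Big(n^2\|\pi^\sigma-\pi^*\|^2+n\,d(z,\sigma z^*)\Big). \tag{3}
$$

Let $\varphi(q)$ be a most frequent value of $z_i$ among the vertices with $z_i^*=q$. Define

$$
A_q=\{i: z^*_i=q,\ z_i=\varphi(q)\},\qquad A=\bigcup_qA_q,\qquad h=\|\pi^\varphi-\pi^*\|.
$$

Each $A_q$ has at least $m:=\gamma n/Q\ge2$ elements. So each $A_q\times A_l$ contains at least $m^2/2$ pairs with $i\neq j$, and each such pair contributes $(\pi^\varphi_{q,l}-\pi^*_{q,l})^2$ to $S$. The pairs inside $A$ thus contribute at least $m^2h^2/2$.

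*First case: $h\ge\delta/2$.* Then $S\ge m^2\delta^2/8=8\kappa n^2$. The bracket in (3) never exceeds $2n^2$, so any permutation will do.

*Second case: $h<\delta/2$.* If $\varphi(q)=\varphi(q')$, then rows $q$ and $q'$ of $\pi^\varphi$ coincide, and so do the corresponding columns. Those of $\pi^*$ then differ by at most $2h<\delta$ in each entry, which forces $q=q'$. Hence $\varphi$ is a permutation, and we take $\sigma=\varphi$.

There are exactly $d(z,\sigma z^*)$ vertices outside $A$. Such a vertex $i$ has $z^*_i=q$ and $z_i=\sigma(q')$ with $q'\ne q$. Choose $l$ such that $|\pi^*_{q',l}-\pi^*_{q,l}|\ge\delta$ or $|\pi^*_{l,q'}-\pi^*_{l,q}|\ge\delta$. In the former situation, every $j\in A_l$ satisfies

$$
|\pi_{z_i,z_j}-\pi^*_{z^*_i,z^*_j}|=|\pi^\sigma_{q',l}-\pi^*_{q,l}|\ge\delta-h>\delta/2 .
$$

In the latter, the same bound holds for the pairs $(j,i)$. These pairs have $i$ as their only endpoint outside $A$, so none is counted twice. Consequently

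$$
S\ge \frac{m^2}{2}\,h^2+\frac{m\delta^2}{4}\,d(z,\sigma z^*).
$$

Since $m^2/2\ge4\kappa n^2$ and $m\delta^2/4\ge4\kappa n$, this proves (3). $\square$

### 3.2. Asymptotics of the posterior distribution

Lemma 3.2 with $\pi=\pi^*$ already gives Theorem 3.1 of CDP. Let $[z^*]$ be the set of vectors $\sigma z^*$, where $\sigma$ ranges over the permutations with $(\pi^*)^\sigma=\pi^*$. The posterior odds against this class are

$$
R(z^*)=\frac{\sum_{z\notin[z^*]}p_{\theta^*}(X,z)}{\sum_{y\in[z^*]}p_{\theta^*}(X,y)} .
$$

**Theorem 3.3.** *There are constants $C,\kappa'>0$, depending only on $\theta^*$ and $\gamma$, such that for all large $n$, all $z^*\in\mathcal B$ and all $t>0$,*

$$
\mathbb P\big[R(z^*)>t\mid Z=z^*\big]\le Ct^{-1/2}\,ne^{-\kappa'n}.
$$

*Moreover, $\mathbb P[R(Z)>t]=O(ne^{-\kappa'n})$ for each $t>0$.*

The proof is in Appendix A. This result is not used in the rest of the paper.

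### 3.3. Consistency of the MLE

The central result is that, up to a logarithmic term, the whole log-likelihood lies below a quadratic function centered at the true parameter and its relabellings.

**Theorem 3.4.** *Let $u>0$. With probability at least $1-Qe^{-2\gamma^2n}-3\,Q!\,e^{-u}$, every $\theta\in\Theta$ satisfies*

$$
\mathcal L(X;\theta)\le\log p_{\theta^*}(X,Z)-2\kappa\Delta_n(\theta)+12Q^2\log n+2u .
$$

*Proof.* **A fixed parameter.** For $\theta\in\Theta$, set

$$
H(\theta)=\sum_{z^*\in\mathcal B}\ \sum_z\ \sum_x\sqrt{p_\theta(x,z)\,p_{\theta^*}(x,z^*)},
\qquad \varepsilon=e^{-\kappa n}.
$$

Apply Lemma 3.2 to the inner sum, and bound the term it provides by the sum over all permutations $\sigma$. Then drop the constraint $z^*\in\mathcal B$. The sum over $(z^*,z)$ now factorizes over the vertices:

$$
H(\theta)\le\sum_\sigma e^{-\kappa n^2\|\pi^\sigma-\pi^*\|^2}\Big(\sum_{q,l}\sqrt{\alpha^*_q\alpha_l}\ \varepsilon^{\mathbf 1\{l\ne\sigma(q)\}}\Big)^n .
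$$

Write $w=e^{-\|\alpha^\sigma-\alpha^*\|^2/2}$, and note that $w\ge1/2$. In the bracket, the terms with $l=\sigma(q)$ add up to at most $w$, by Lemma 3.1. The others add up to at most $Q\varepsilon$, by the Cauchy–Schwarz inequality. By (2), the $n$-th power of the bracket is therefore at most

$$
w^n(1+2Q\varepsilon)^n\le w^ne^{2Qn\varepsilon}\le3w^n .
$$

Since $\kappa\le1/2$, we obtain

$$
H(\theta)\le3\,Q!\,e^{-\kappa\Delta_n(\theta)}. \tag{4}
$$

**Reduction to finitely many parameters.** For each $(x,z)$, consider the continuous function

$$
\theta\mapsto g_\theta(x,z)=e^{\kappa\Delta_n(\theta)}\sqrt{p_\theta(x,z)}
$$

on the compact set $\Theta$. It is determined by the $Q$ class sizes of $z$ and the $2Q^2$ counts

$$
\big|\{(i,j)\in\mathcal I: z_i=q,\ z_j=l,\ x_{i,j}=b\}\big|,\qquad q,l\in[Q],\ b\in\{0,1\}.
$$

Each of these numbers takes at most $n^2$ values, so there are at most $n^{6Q^2}$ distinct functions. Choose one maximizer for each, and call $G$ the resulting deterministic set. The square root is subadditive, so for all $\theta\in\Theta$ and all $x$,

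$$
e^{\kappa\Delta_n(\theta)+\mathcal L(x;\theta)/2}\le\sum_zg_\theta(x,z)\le\sum_{\theta'\in G}\sum_zg_{\theta'}(x,z)=:T(x). \tag{5}
$$

**Conclusion.** The pair $(X,Z)$ has distribution $p_{\theta^*}$, so (4) gives

$$
\mathbb E\bigg[\frac{T(X)\,\mathbf 1\{Z\in\mathcal B\}}{\sqrt{p_{\theta^*}(X,Z)}}\bigg]
=\sum_{\theta'\in G}e^{\kappa\Delta_n(\theta')}H(\theta')\le3\,Q!\,n^{6Q^2}.
$$

By Markov's inequality and (1), we have $T(X)\le n^{6Q^2}e^u\sqrt{p_{\theta^*}(X,Z)}$ with the stated probability. Insert this in (5) and take logarithms. $\square$

Taking $u=2\log n$ and applying the Borel–Cantelli lemma shows that, almost surely, for all large $n$ and all $\theta\in\Theta$,

$$
2\kappa\Delta_n(\theta)\le 13Q^2\log n+\log p_{\theta^*}(X,Z)-\mathcal L(X;\theta). \tag{6}
$$

In what follows, $\Theta_0$ is any subset of $\Theta$ that contains $\theta^*$. It may be $\Theta$ itself, or the set of parameters satisfying the constraints of CDP.

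**Corollary 3.5 (Consistency of the MLE).** *Let $\widehat\theta=(\widehat\alpha,\widehat\pi)$ maximize $\mathcal L(X;\cdot)$ over $\Theta_0$. There are random permutations $\sigma_n$ such that, almost surely,*

$$
\|\widehat\pi^{\sigma_n}-\pi^*\|=O\Big(\frac{\sqrt{\log n}}{n}\Big),
\qquad
\|\widehat\alpha^{\sigma_n}-\alpha^*\|=O\Big(\sqrt{\frac{\log n}{n}}\Big).
$$

*Proof.* We have $\mathcal L(X;\widehat\theta)\ge\mathcal L(X;\theta^*)\ge\log p_{\theta^*}(X,Z)$. So (6) gives $\Delta_n(\widehat\theta)=O(\log n)$ almost surely. Let $\sigma_n$ attain the minimum in $\Delta_n(\widehat\theta)$. $\square$

The maximum need not be attained. By (6), any estimator whose log-likelihood is within $o(n)$ of the supremum has $\Delta_n=o(n)$, and is still consistent for both parameters.

If the classes are numbered so that $\widehat\pi\to\pi^*$, as the rate assumption of CDP presupposes, then $\sigma_n$ eventually leaves $\pi^*$ invariant. It is therefore the identity unless $\pi^*$ has a symmetry, in which case $\widehat\pi$ cannot determine the numbering.

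## 4. Variational estimation

### 4.1. The variational criterion

Let $\tau=(\tau_1,\dots,\tau_n)$ be a family of probability vectors on $[Q]$, and let $D_\tau(z)=\prod_i\tau_{i,z_i}$. Define

$$
\mathcal J(X;\tau,\theta)=\sum_{z:\,D_\tau(z)>0}D_\tau(z)\log\frac{p_\theta(X,z)}{D_\tau(z)},
\qquad
J(X;\theta)=\sup_\tau\mathcal J(X;\tau,\theta).
$$

This is the usual criterion: $\mathcal J$ equals $\mathcal L$ minus the Kullback–Leibler divergence of $D_\tau$ from the posterior distribution of the labels. The VE $\widetilde\theta=(\widetilde\alpha,\widetilde\pi)$ is a maximizer of $J(X;\cdot)$ over $\Theta_0$.

We need only the following bounds, versions of which appear in CDP and in Bickel et al. (2013):

$$
\max_z\log p_\theta(X,z)\le J(X;\theta)\le\mathcal L(X;\theta)\le\max_z\log p_\theta(X,z)+n\log Q. \tag{7}
$$

The first holds because point masses are product distributions. The second is Jensen's inequality. The third holds because there are $Q^n$ label vectors.

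In particular, $J$ and $\mathcal L$ are finite at the same parameters and differ there by at most $n\log Q$. After division by $n(n-1)$, this is the asymptotic equivalence stated in Theorem 4.2 of CDP.

### 4.2. Consistency of the VE

**Corollary 4.1 (Consistency of the VE).** *There are random permutations $\sigma_n$ such that, almost surely,*

$$
\|\widetilde\pi^{\sigma_n}-\pi^*\|=O\Big(\frac{\sqrt{\log n}}{n}\Big),
\qquad
\|\widetilde\alpha^{\sigma_n}-\alpha^*\|=O\Big(\sqrt{\frac{\log n}{n}}\Big).
$$

*Proof.* By (7) and the definition of $\widetilde\theta$,

$$
\mathcal L(X;\widetilde\theta)\ge J(X;\widetilde\theta)\ge J(X;\theta^*)\ge\log p_{\theta^*}(X,Z).
$$

So (6) gives $\Delta_n(\widetilde\theta)=O(\log n)$ almost surely. $\square$

As for the MLE, maximizing $J$ to within $o(n)$ is enough for consistency.

## 5. Conclusion

Corollaries 3.5 and 4.1 contain the four consistency statements of CDP, for directed and undirected graphs. The convergence is almost sure, the parameter space is unrestricted, and the class proportions require no rate assumption. The proof consists of Lemmas 3.1 and 3.2, Theorem 3.4 and the bounds (7). The identifiability theorems of CDP for graphs of fixed size are separate results, which we neither use nor reprove.

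The factor $\sqrt{\log n}$ in the rates is the price of the set $G$ and of the Borel–Cantelli step. For convergence in probability at interior parameters, the longer analysis of Bickel et al. (2013) removes it and identifies the limiting distribution. Finally, like those of CDP, our results concern global maximizers, and not the local optima that a variational algorithm may return.

## Appendix A. Proof of Theorem 3.3

Let $\eta$ be the smallest nonzero value of $\|(\pi^*)^\sigma-\pi^*\|$ over permutations $\sigma$, with $\eta=1$ if there is none. Set $\kappa'=\kappa\eta^2\le\kappa$, and fix $z^*\in\mathcal B$.

For $z\notin[z^*]$, let $\sigma$ be given by Lemma 3.2 with $\pi=\pi^*$. Set $y(z)=\sigma z^*$ if $(\pi^*)^\sigma=\pi^*$, and $y(z)=z^*$ otherwise. Then $y(z)\in[z^*]$, and $r(z):=d(z,y(z))$ lies between $1$ and $n$. In both cases the lemma gives

$$
\sum_x\sqrt{f_{\pi^*}(x\mid z)\,f_{\pi^*}(x\mid z^*)}\le e^{-\kappa'n\,r(z)},
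$$

where the second case uses $\kappa n^2\eta^2\ge\kappa'n\,r(z)$.

We have $f_{\pi^*}(\cdot\mid y(z))=f_{\pi^*}(\cdot\mid z^*)$, and every $\alpha_q^*$ lies in $[\gamma,1]$. Therefore

$$
R(z^*)\le\sum_{z\notin[z^*]}\frac{p_{\theta^*}(X,z)}{p_{\theta^*}(X,y(z))}
\le\sum_{z\notin[z^*]}\gamma^{-r(z)}\,\frac{f_{\pi^*}(X\mid z)}{f_{\pi^*}(X\mid z^*)} .
$$

At most $Q!\,(nQ)^r$ vectors $z$ have $r(z)=r$. Taking square roots term by term, we obtain

$$
\mathbb E\big[\sqrt{R(z^*)}\mid Z=z^*\big]\le Q!\sum_{r\ge1}\big(nQ\gamma^{-1/2}e^{-\kappa'n}\big)^r\le 2\,Q!\,Q\gamma^{-1/2}\,ne^{-\kappa'n},
$$

as soon as the ratio of the geometric series is at most $1/2$. Markov's inequality proves the first claim. The second follows by averaging over $z^*$ and using (1), since $\kappa'\le2\gamma^2$. $\square$
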